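# A short proof of the Edgeworth expansion in the free central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Götze and Reshetenko expanded the Cauchy transform of a normalized sum of free, identically distributed variables, with error $O(n^{-2})$, in a complex neighbourhood of the bulk of the semicircle law. We derive their theorem directly from the definitions of free convolution and free cumulants, using Lagrange's inversion formula. The proof needs six moments instead of nine and no assumption on the support. It works to every order and gives the coefficients in closed form.

## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R$ with mean $0$ and variance $1$. Write $m_j$, $\beta_j$ and $\kappa_j$ for its moments, absolute moments and free cumulants. Let $\mu_n$ be the law of $(X_1+\dots+X_n)/\sqrt n$, where the $X_i$ are free with law $\mu$. The Cauchy transform of a probability measure $\nu$ is
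$$G_\nu(z)=\int\frac{\nu(dx)}{z-x},\qquad \operatorname{Im}z>0.$$
The semicircle law $\omega$ has density $p_\omega(x)=\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. Its Cauchy transform continues to the strip $|\operatorname{Re}z|<2$ as
$$G(z)=\tfrac12\bigl(z-i\sqrt{4-z^2}\bigr),$$
with the principal square root.

### Known results

**Theorem A** (Götze–Reshetenko [8, Theorem 2.2]). *Suppose that $\beta_9<\infty$ and that $\mu$ is supported in $[-n^{1/3},n^{1/3}]$. Let $0<\delta<1/10$ and $n\ge c(\mu)\delta^{-6}$. Then $G_{\mu_n}$ continues analytically to*
$$K=\{x+iy:\ |x|\le 2-2\delta,\ |y|<\delta^{3/2}\},$$
*and on $K$*
$$G_{\mu_n}=G+\frac{B_1}{n^{1/2}}+\frac{B_2}{n}+\frac{B_3}{n^{3/2}}+O(n^{-2}),$$
*where*
$$
\begin{aligned}
B_1&=\frac{\kappa_3G^4}{1-G^2},\\
B_2&=\frac{(\kappa_4-\kappa_3^2)G^5}{1-G^2}+\kappa_3^2\left(\frac{G^7}{(1-G^2)^2}+\frac{G^5}{(1-G^2)^3}\right),\\
B_3&=\frac{\kappa_5G^6}{1-G^2}+\frac{\kappa_3\kappa_4G^8(7-5G^2)}{(1-G^2)^3}+\frac{\kappa_3^3G^{10}(12-15G^2+5G^4)}{(1-G^2)^5}.
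\end{aligned}
$$

The implied constant necessarily depends on $\mu$ and $\delta$; see the remark at the end of the paper.

The proof in [8] treats the Cauchy transform of $\sum\varepsilon_jX_j$ as a function of the weights $\varepsilon_j$. It continues this function across the real axis using subordination, Belinschi's regularity theorem, the free Berry–Esseen inequality, Lévy-distance estimates and the Newton–Kantorovich theorem. It then bounds derivatives in the weights and applies Götze's general expansion scheme for symmetric functions, which is proved by a long induction. Götze, Naumov and Ulyanov [7] later extended that scheme to unequal weights. I know of no proof of Theorem A that avoids it.

Earlier, Chistyakov and Götze [5] had found the expansion of $G_{\mu_n}$ as a formal series. Using subordination and free Meixner approximations, they proved expansions with errors down to order $n^{-3/2}$ for the distribution function and, for bounded summands, for the density. In [6] they expanded the density through order $n^{-1}$ under a fourth moment assumption. Their results also treat the edges $\pm2$, which neither [8] nor this paper does.

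### What is new

For $0<\delta\le1$ define the half-strip
$$S_\delta=\{z:\ |\operatorname{Re}z|<2-\delta,\ \operatorname{Im}z>-2+\delta\}.$$
For $r\ge1$ put
$$
B_r=\sum_{q=1}^r\frac{(-1)^q\,c_{r,q}}{q!}\,\frac{d^{q-1}}{dz^{q-1}}\bigl(G^{r+q}G'\bigr),
\qquad
c_{r,q}=\sum_{\substack{j_1+\dots+j_q=r\\ j_1,\dots,j_q\ge1}}\kappa_{j_1+2}\cdots\kappa_{j_q+2}.
\tag{1}
$$
We check in Section 4 that $B_1,B_2,B_3$ are the functions in Theorem A.

**Theorem 1.** *Let $k\ge2$ be an integer and suppose that $\beta_{k+2}\le\beta<\infty$. There is a constant $C=C(k,\beta)$ with the following property. If $0<\delta\le1$ and $n\ge C\delta^{-2}$, then $G_{\mu_n}$ continues analytically to $S_\delta$, and*
$$
\Bigl|G_{\mu_n}(z)-G(z)-\sum_{r=1}^{\ell-1}\frac{B_r(z)}{n^{r/2}}\Bigr|\le\frac{C\sqrt\delta}{(\delta\sqrt n)^{\ell}}
\qquad(z\in S_\delta,\ 1\le\ell\le k).
\tag{2}
$$

Since $K\subset S_\delta$, the case $k=\ell=4$ contains Theorem A. The constant depends on $\mu$ only through $\beta$, so $\mu$ may vary with $n$.

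The main contribution is the proof, which uses none of the tools listed above. It also improves the statement:

- The support assumption is removed, and six moments replace nine.
- The threshold $\delta^{-6}$ becomes $\delta^{-2}$.
- The error is $O(\delta^{-7/2}n^{-2})$, and this power of $\delta$ is sharp.
- All orders are covered, with the closed formula (1).

**Sources of the ideas.** The map $w\mapsto nw-(n-1)/G_\nu(w)$ is standard in the study of free convolution powers [1, 5]. Perturbing the map $u\mapsto u+1/u$ and applying Rouché's theorem goes back to Bercovici and Voiculescu [4], and is also one step in [8]. Maejima and Sakuma [9] recently used a perturbed semicircle equation, after truncation, to obtain Berry–Esseen bounds. Expanding in a sector under finitely many moments follows Benaych-Georges [2]. No theorem from these papers is used below, apart from the comparison with [8] in Section 4.

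## 2. Two definitions and two elementary lemmas

**Free convolution** [3, §5]. For a probability measure $\nu$, the function $F_\nu=1/G_\nu$ satisfies $F_\nu(w)\sim w$ at infinity in each cone $|\operatorname{Re}w|<\alpha\operatorname{Im}w$. Far out in such a cone, $F_\nu$ is injective and its inverse is defined. Free convolution $\boxplus$ is characterized by the additivity of $F_\nu^{-1}(v)-v$. Thus
$$F_{\nu^{\boxplus n}}^{-1}(v)=nF_\nu^{-1}(v)-(n-1)v.$$
Substituting $v=F_\nu(w)$ gives
$$
G_{\nu^{\boxplus n}}\Bigl(nw-\frac{n-1}{G_\nu(w)}\Bigr)=G_\nu(w)
\tag{3}
$$
whenever $|\operatorname{Re}w|<\operatorname{Im}w$ and $\operatorname{Im}w$ is large enough, depending on $\nu$ and $n$.

**Free cumulants** [10, Lectures 10 and 12]. Let $P(t)=\sum_{j=0}^{k+1}m_jt^j$. The cumulants $\kappa_1,\dots,\kappa_{k+1}$ are the polynomials in the moments determined by
$$
P(t)\equiv1+\sum_{j=1}^{k+1}\kappa_j\,\bigl(tP(t)\bigr)^j\pmod{t^{k+2}}.
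\tag{4}
$$
This is the usual formal relation $R_\mu(G_\mu(w))+1/G_\mu(w)=w$, written in $t=1/w$. In our case $\kappa_1=0$ and $\kappa_2=1$.

Relations (3) and (4) are all that we use from free probability.

**Lemma 2.** *Let $\zeta\in S_{\delta/2}$. Then $u=G(\zeta)$ is the unique solution of $u+1/u=\zeta$ with $\operatorname{Im}u<0$, and*
$$|u|\le4,\qquad |G'(\zeta)|\le\frac2{\sqrt\delta},\qquad |1-xu|\ge\frac{\sqrt\delta}2\quad\text{for all }x\in\mathbb R.$$

*Proof.* The two solutions are reciprocal, and they are not real because $|\operatorname{Re}\zeta|<2$. So exactly one lies in the lower half-plane. It is $G(\zeta)$, by continuity from $G(0)=-i$.

Write $u=Re^{-i\theta}$ with $0<\theta<\pi$. Then
$$2|\cos\theta|\le(R+R^{-1})|\cos\theta|=|\operatorname{Re}\zeta|<2-\delta/2,$$
so $\sin^2\theta\ge1-|\cos\theta|>\delta/4$. The distance from $1$ to the line $\mathbb Ru$ is $\sin\theta$, which gives the third bound. The second follows from $G'=u/(u-u^{-1})$ and $|\operatorname{Im}(u-u^{-1})|\ge R\sin\theta$. Finally, if $R>1$, then $\operatorname{Im}\zeta=(R^{-1}-R)\sin\theta<0$. Hence $|\zeta|<3$ and $R\le|\zeta|+R^{-1}<4$. ∎

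The next lemma is Lagrange's classical theorem [11, §7.32]. We include its proof.

**Lemma 3.** *Let $E$ and $f$ be holomorphic near the disc $\Delta=\{\zeta:|\zeta-z|\le\rho\}$, and suppose that $|E|\le\lambda\rho$ on $\Delta$, where $\lambda<1$. Then the equation $\zeta+E(\zeta)=z$ has exactly one root $\zeta_*$ in $\Delta$. This root is simple and interior, and*
$$
f(\zeta_*)-f(z)=\sum_{q\ge1}\frac{(-1)^q}{q!}\bigl(E^qf'\bigr)^{(q-1)}(z).
\tag{5}
$$
*The $q$-th term has modulus at most $\lambda^q\rho\max_\Delta|f'|$.*

*Proof.* The claims about the root follow from Rouché's theorem. The principal logarithm $L(\zeta)=\log\bigl(1+E(\zeta)/(\zeta-z)\bigr)$ is holomorphic near $\partial\Delta$. The residue theorem and integration by parts give
$$
f(\zeta_*)-f(z)=\frac1{2\pi i}\oint_{\partial\Delta} fL'\,d\zeta=-\frac1{2\pi i}\oint_{\partial\Delta} f'L\,d\zeta
=\sum_{q\ge1}\frac{(-1)^q}{2\pi i\,q}\oint_{\partial\Delta}\frac{E^qf'}{(\zeta-z)^q}\,d\zeta .
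$$
The bound on the terms is now evident, and Cauchy's formula gives (5). ∎

The root is unique, simple and interior. By the implicit function theorem, it therefore depends holomorphically on $z$ and on any holomorphic parameter in $E$, as long as the hypotheses hold.

## 3. Proof of Theorem 1

Put $\varepsilon=n^{-1/2}$ and let $\nu$ be the law of $\varepsilon X_1$, so that $\mu_n=\nu^{\boxplus n}$. We assume $\varepsilon\le c\delta$, where $c=c(k,\beta)\le1/4$ is sufficiently small. All implied constants depend only on $k$ and $\beta$, and they remain valid when $c$ is decreased.

For $\zeta\in S_{\delta/2}$ define
$$
u=G(\zeta),\qquad g(\zeta)=G_\nu(1/u),\qquad H(\zeta)=\frac nu-\frac{n-1}{g(\zeta)}.
$$
By Lemma 2, the point $1/u$ lies in the upper half-plane even when $\zeta$ does not. Hence $g$ and $H$ are holomorphic on all of $S_{\delta/2}$, and $\operatorname{Im}g<0$, whatever the support of $\mu$. The continuation of $G_{\mu_n}$ will be $g\circ H^{-1}$.

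### Step 1. A formula for $H$

Let $t=\varepsilon u$, so that $|t|\le4c\delta\le\delta$. Then $g=uM$, where
$$
M=\int\frac{\mu(dx)}{1-tx}=P(t)+t^{k+2}\int\frac{x^{k+2}\,\mu(dx)}{1-tx}=P(t)+O\bigl(|t|^{k+2}\delta^{-1/2}\bigr)
\tag{6}
$$
by Lemma 2. In particular $M=1+O(|t|^2)$, so $|M-1|\le1/2$ for small $c$. It follows that
$$
\frac{|u|}2\le|g|\le6,\qquad g+\frac1g=uM+\frac1{uM}=\zeta+O(\varepsilon^2).
\tag{7}
$$

The two sides of (4) differ by $O(|t|^{k+2})$. Replace $P(t)$ by $M$ on both sides, using (6). Since $tM=\varepsilon g$, we obtain
$$
M-1=\sum_{j=2}^{k+1}\kappa_j(\varepsilon g)^j+O\bigl(|t|^{k+2}\delta^{-1/2}\bigr).
$$
Insert this into $H=\bigl(1+n(M-1)\bigr)/g$, and note that $n|t|^{k+2}/|g|=O(\varepsilon^k)$ by (7). The result is
$$
H=g+\frac1g+Q_b(\varepsilon,g),
\qquad\text{where}\quad
Q_b(s,v)=\sum_{j=1}^{k-1}\kappa_{j+2}\,s^jv^{j+1}+b\,s^k,
\tag{8}
$$
for some number $b=b(\zeta)=O(\delta^{-1/2})$.

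Because $k\ge2$, there is a constant $A=A(k,\beta)\ge1$ such that, for all these values of $b$,
$$
|Q_b(s,v)|\le A|s|\qquad(s,v\in\mathbb C,\ |s|\le\delta,\ |v|\le6).
\tag{9}
$$
Together, (7), (8) and (9) show that $H(\zeta)=\zeta+O(\varepsilon)$ uniformly on $S_{\delta/2}$.

### Step 2. The continuation

For $z\in S_\delta$, the closed disc $\Delta_z$ with centre $z$ and radius $\delta/2$ lies in $S_{\delta/2}$. For small $c$ we have $|H(\zeta)-\zeta|\le\delta/4$ there. By Lemma 3, the equation $H(\zeta)=z$ has a unique root $\zeta(z)\in\Delta_z$, and this root is holomorphic in $z\in S_\delta$.

Take $z=iy$ with $y$ large. The point
$$w=1/G(\zeta(z))=\zeta(z)-G(\zeta(z))$$
is within distance $5$ of $iy$, so (3) applies to it. Since $H(\zeta(z))=z$, relation (3) says that
$$G_{\mu_n}(z)=g(\zeta(z)).$$
By the identity theorem, this holds throughout $S_\delta\cap\{\operatorname{Im}z>0\}$. The right side is holomorphic on $S_\delta$, so it is the required continuation.

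### Step 3. The expansion

Fix $z\in S_\delta$, and put $g_*=g(\zeta(z))=G_{\mu_n}(z)$ and $b=b(\zeta(z))$. We now hold the number $b$ fixed and replace $\varepsilon$ in (8) by a complex variable $s$.

Let $\sigma=\delta/(2A)$, and take $c$ so small that $\varepsilon\le\sigma/2$. By (9) and Lemma 3, for $|s|<\sigma$ the equation
$$
\xi+Q_b\bigl(s,G(\xi)\bigr)=z
\tag{10}
$$
has a unique root $\xi(s)\in\Delta_z$, which is holomorphic in $s$. Clearly $\xi(0)=z$.

We claim that $G(\xi(\varepsilon))=g_*$. By (8), the point $\xi_*=g_*+1/g_*$ satisfies $\xi_*+Q_b(\varepsilon,g_*)=z$, so it lies in $\Delta_z$ by (9). Since $\operatorname{Im}g_*<0$, Lemma 2 gives $G(\xi_*)=g_*$. Thus $\xi_*$ solves (10) for $s=\varepsilon$, and the claim follows by uniqueness.

Consequently $G_{\mu_n}(z)-G(z)=\psi(\varepsilon)$, where
$$\psi(s)=G(\xi(s))-G(z)=\sum_{r\ge1}\psi_rs^r\qquad(|s|<\sigma).$$
The bound on $G'$ in Lemma 2 gives $|\psi|\le(2/\sqrt\delta)(\delta/2)=\sqrt\delta$. By Cauchy's inequality, $|\psi_r|\le\sqrt\delta\,\sigma^{-r}$. Summing a geometric series, we get
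$$
\Bigl|\psi(\varepsilon)-\sum_{r=1}^{\ell-1}\psi_r\varepsilon^r\Bigr|\le2\sqrt\delta\,\Bigl(\frac{2A\varepsilon}{\delta}\Bigr)^{\ell}.
\tag{11}
$$

It remains to identify $\psi_r$ for $r<k$. Formula (5), with $f=G$ and $E=Q_b(s,G)$, reads
$$
\psi(s)=\sum_{q\ge1}\frac{(-1)^q}{q!}\Bigl(Q_b(s,G)^q\,G'\Bigr)^{(q-1)}(z),
$$
where $b$ is a constant in the differentiation. By the bound in Lemma 3, the series converges locally uniformly in $|s|<\sigma$. Its Taylor coefficients may therefore be read off term by term.

For $r<k$, the term $bs^k$ does not affect the coefficient of $s^r$ in $Q_b(s,G)^q$. That coefficient is $c_{r,q}G^{r+q}$ if $q\le r$, and $0$ otherwise. Hence $\psi_r=B_r(z)$, and (11) is (2). ∎

## 4. Explicit formulas

### Proof of Theorem A

We have $\beta_6\le\beta_9^{2/3}$, $\delta^{-2}\le\delta^{-6}$ and $K\subset S_\delta$. So Theorem 1 applies with $k=\ell=4$, and we only need to evaluate (1).

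Differentiating $G+1/G=z$ gives $-G'=G^2/(1-G^2)$. With $D=-d/dz$, formula (1) becomes
$$
B_r=\sum_{q=1}^r\frac{c_{r,q}}{q!}\,D^{q-1}\frac{G^{r+q+2}}{1-G^2},
$$
and the derivatives are computed from the rule
$$
D\,\frac{G^a}{(1-G^2)^j}=\frac{G^{a+1}\bigl(a-(a-2j)G^2\bigr)}{(1-G^2)^{j+2}}.
$$
This gives $B_1=\kappa_3G^4/(1-G^2)$ and
$$
B_2=\frac{\kappa_4G^5}{1-G^2}+\frac{\kappa_3^2}2\,D\frac{G^6}{1-G^2}
=\frac{\kappa_4G^5}{1-G^2}+\frac{\kappa_3^2G^7(3-2G^2)}{(1-G^2)^3}.
$$
The latter agrees with Theorem A because $G^2(3-2G^2)=-(1-G^2)^2+G^2(1-G^2)+1$. Finally,
$$
B_3=\frac{\kappa_5G^6}{1-G^2}+\kappa_3\kappa_4\,D\frac{G^7}{1-G^2}+\frac{\kappa_3^3}6\,D^2\frac{G^8}{1-G^2},
$$
where
$$
D\frac{G^7}{1-G^2}=\frac{G^8(7-5G^2)}{(1-G^2)^3},\qquad
D^2\frac{G^8}{1-G^2}=D\frac{8G^9-6G^{11}}{(1-G^2)^3}=\frac{6G^{10}(12-15G^2+5G^4)}{(1-G^2)^5}.
$$
This proves Theorem A. ∎

The case $\ell=1$ of (2) also gives the bound $|G_{\mu_n}-G|\le C/\sqrt{\delta n}$ of [8, Corollary 2.1].

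### Densities and distribution functions

For $x=2\cos\theta$ with $0<\theta<\pi$, let $U_j=U_j(x/2)=\sin((j+1)\theta)/\sin\theta$ be the Chebyshev polynomial of the second kind. Put
$$
V_r(x)=\sum_{q=1}^r\frac{(-1)^q\,c_{r,q}}{q!\,(r+q+1)}\,\frac{d^{q-1}}{dx^{q-1}}\bigl(U_{r+q}\,p_\omega\bigr).
$$

**Corollary 4.** *Under the assumptions of Theorem 1, $\mu_n$ has a real-analytic density $p_{\mu_n}$ on $I=(-2+\delta,2-\delta)$. Uniformly in $x\in I$ and in $x_1<x_2$ in $I$,*
$$
\begin{aligned}
p_{\mu_n}(x)&=p_\omega(x)+\sum_{r=1}^{k-1}\frac{V_r'(x)}{n^{r/2}}+O\bigl(\delta^{1/2-k}n^{-k/2}\bigr),\\
\mu_n\bigl((x_1,x_2)\bigr)&=\omega\bigl((x_1,x_2)\bigr)+\sum_{r=1}^{k-1}\frac{V_r(x_2)-V_r(x_1)}{n^{r/2}}+O\bigl(\delta^{1/2-k}n^{-k/2}\bigr).
\end{aligned}
$$

*Proof.* Since $G_{\mu_n}$ continues analytically across $I$, Stieltjes inversion shows that $\mu_n$ has the density $-\pi^{-1}\operatorname{Im}G_{\mu_n}$ there. From $G(x)=e^{-i\theta}$ we get $-\pi^{-1}\operatorname{Im}G^{j+1}=U_jp_\omega$. As $G^jG'=(G^{j+1})'/(j+1)$, formula (1) gives $-\pi^{-1}\operatorname{Im}B_r=V_r'$. Take imaginary parts in (2) to obtain the first expansion, and integrate it to obtain the second. ∎

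Using $U_jp_\omega=\pi^{-1}\sin((j+1)\theta)$ and $d/dx=-(2\sin\theta)^{-1}d/d\theta$, we find
$$
\begin{aligned}
V_1&=-\frac{\kappa_3}3U_2\,p_\omega,\\
V_2&=-\left(\frac{\kappa_4}4U_3+\kappa_3^2\,\frac{U_5-U_3}{2(4-x^2)}\right)p_\omega,\\
V_3&=-\left(\frac{\kappa_5}5U_4+\kappa_3\kappa_4\,\frac{U_6-U_4}{4-x^2}+\kappa_3^3\,\frac{3U_8-7U_6+4U_4}{3(4-x^2)^2}\right)p_\omega.
\end{aligned}
$$
With $k=4$ this recovers Corollaries 2.3 and 2.4 of [8], assuming only $\beta_6<\infty$ and without truncation. The term $\kappa_5U_4/5$ is printed with the opposite sign in [8, Corollary 2.4]. The sign above is the one consistent with Theorem 2.2 and Corollary 2.3 of that paper.

**Remark (the dependence on $\delta$ is sharp).** Let $\mu$ have compact support and $\kappa_3\ne0$, and fix $x\in(-2,2)$. By Theorem 1 at order $k+1$, the left side of (2) with $\ell=k$ and $z=x$, multiplied by $n^{k/2}$, tends to $|B_k(x)|$.

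The operator $D=\frac{G^2}{1-G^2}\frac d{dG}$ raises the order of a pole at $G=1$ by exactly two. Since $c_{k,k}=\kappa_3^k\neq0$, the function $B_k$ has a pole of order exactly $2k-1$ there, with leading coefficient proportional to $\kappa_3^k$. Also $|1-G(x)^2|=\sqrt{4-x^2}$. Hence
$$|B_k(2-2\delta)|\sim a_k\,|\kappa_3|^k\,\delta^{1/2-k}\qquad(\delta\to0)$$
for some $a_k>0$ depending only on $k$. So the power of $\delta$ in the remainder cannot be improved, and the constant must depend on $\mu$.

## References

1. S. T. Belinschi and H. Bercovici, *Atoms and regularity for measures in a partially defined free convolution semigroup*, Math. Z. 248 (2004), 665–674.
2. F. Benaych-Georges, *Taylor expansions of R-transforms, application to supports and moments*, Indiana Univ. Math. J. 55 (2006); arXiv:math/0410459.
3. H. Bercovici and D. Voiculescu, *Free convolution of measures with unbounded support*, Indiana Univ. Math. J. 42 (1993), 733–773.
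4. H. Bercovici and D. Voiculescu, *Superconvergence to the central limit and failure of the Cramér theorem for free random variables*, Probab. Theory Related Fields 103 (1995), 215–222.
5. G. P. Chistyakov and F. Götze, *Asymptotic expansions in the CLT in free probability*, Probab. Theory Related Fields 157 (2013), 107–156; arXiv:1109.4844.
6. G. P. Chistyakov and F. Götze, *Edgeworth-type expansion in the entropic free CLT*, arXiv:1701.04352.
7. F. Götze, A. Naumov and V. Ulyanov, *Asymptotic analysis of symmetric functions*, arXiv:1502.06267.
8. F. Götze and A. Reshetenko, *Asymptotic expansions in free limit theorems*, arXiv:1408.1360.
9. M. Maejima and N. Sakuma, *The Berry–Esseen estimate in the free central limit theorem*, arXiv:2608.05866.
10. A. Nica and R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.
11. E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
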